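\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\<{\langle}
\def\>{\rangle}
\def\d{{\rm d}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\L{\mathcal{L}}
\def\D{\mathcal{D}}
\def\eps{\varepsilon}
\def\dL{\,\frac{\d L}{L}}

\begin{document}

\title{Optimal convergence rates, uniform in time, for the scaling limit of 2D fluid equations with transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Euler and Navier--Stokes equations on the 2D torus, with $L^2$ vorticity and a transport noise with coefficients $\theta$. For every $\alpha>0$, the $H^{-\alpha}$-distance to the deterministic equation with eddy viscosity is shown to be of order $\|\theta\|_{\ell^\infty}^{\alpha\wedge1}$, simultaneously at all times $t\ge0$ and uniformly in the viscosity. This exponent is optimal. When the viscosity is zero and the noise is rough, the result concerns vanishing viscosity limits. The method also proves exponential mixing for the stochastic Euler equation with bounded vorticity, for any symmetric noise of large enough intensity.
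\end{abstract}

\textbf{Keywords:} Transport noise, scaling limit, optimal rate, infinite time horizon, mixing, Lyapunov function

\textbf{MSC (2020):} 60H15, 60H50, 35Q31

\section{Introduction}

This paper concerns the speed at which a 2D fluid, stirred by a transport noise spread over many Fourier modes, approaches a deterministic viscous fluid. The limit was discovered by Galeati \cite{Gal} for linear equations, and extended to the Euler equation by Flandoli, Galeati and Luo \cite{FGL21}. These authors then obtained a convergence rate on bounded time intervals \cite{FGL}. Our first aim is to find the optimal rate and to prove it on the whole half-line (Section \ref{sub-rate}). Our second aim is exponential mixing for the nonlinear equation (Section \ref{sub-mix}).

We first fix some notation. We work on $\T^2=\R^2/\Z^2$, with $e_k=e^{2\pi ik\cdot x}$ and $\Z^2_0=\Z^2\setminus\{0\}$. Vorticities and velocities have zero mean, $\|f\|_{H^s}^2=\sum_{l\ne0}|l|^{2s}|\hat f_l|^2$, and $\|\cdot\|$ is the $L^2(\T^2)$-norm. The Fourier multiplier with symbol $m$ is $m(D)$. Constants $c,C>0$, and those implicit in $\lesssim$ and $\sim$, are absolute unless a subscript indicates otherwise.

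\subsection{Optimal convergence rate on the infinite time horizon}\label{sub-rate}

Let $K$ be the Biot--Savart kernel and $\nu\ge0$. We consider
\[
\d\omega+u\cdot\nabla\omega\,\d t+\circ\,\d W\cdot\nabla\omega=\nu\Delta\omega\,\d t,\qquad u=K*\omega,
\]
with deterministic initial datum $\omega_0\in L^2$ and with the noise of \cite{FGL}:
\[
W(t,x)=\sqrt{2\kappa}\sum_{k\in\Z^2_0}\theta_k\,a_ke_k(x)\,W^k_t .
\]
Here $\kappa>0$, $a_k=a_{-k}$ is a unit vector orthogonal to $k$, and the $W^k$ are complex Brownian motions with $\overline{W^k}=W^{-k}$ and $[W^k,W^l]_t=2t\delta_{k,-l}$. The real coefficients $\theta_k$ depend only on $|k|$, and $\|\theta\|_{\ell^2}=1$. The It\^o form of the equation is
\begin{equation}\label{SNS}
\d\omega+u\cdot\nabla\omega\,\d t+\d W\cdot\nabla\omega=(\kappa+\nu)\Delta\omega\,\d t .
\end{equation}
A \emph{weak solution} is an adapted, weakly continuous $L^2$-valued process that solves \eqref{SNS} in distributions and satisfies
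\[
\sup_{t\ge0}\Big\{\|\omega_t\|^2+2\nu\int_0^t\|\nabla\omega_{t'}\|^2\,\d t'\Big\}\le\|\omega_0\|^2\quad\P\text{-a.s.}
\]
We compare it with the solution of
\[
\partial_t\tilde\omega+\tilde u\cdot\nabla\tilde\omega=(\kappa+\nu)\Delta\tilde\omega,\qquad\tilde u=K*\tilde\omega,\qquad\tilde\omega_0=\omega_0 .
\]
Put $R=\|\omega_0\|/(\kappa+\nu)$. Theorem 1.1 of \cite{FGL} states that, for $0<\eps\le\alpha<1$ and $T<\infty$,
\begin{equation}\label{old}
\E\Big[\sup_{t\le T}\|\omega_t-\tilde\omega_t\|_{H^{-\alpha}}^p\Big]^{1/p}\lesssim_{\eps,p,T}\kappa^{\eps/2}\,e^{C_\alpha(1+(\kappa+\nu)T)R^2}\,\|\theta\|_{\ell^\infty}^{\alpha-\eps}\,\|\omega_0\|.
\end{equation}
It also contains a variant whose exponential factor is free of $T$ but diverges as $\nu\to0$.

We speak of the \emph{regular case} when $\nu>0$ or $\sum_k|k|^2\theta_k^2<\infty$. In this case every weak solution is called \emph{admissible}. Otherwise, a weak solution is called admissible if it is the limit in law, in $C([0,T];H^{-1})$ for every $T$, of solutions with viscosities $\nu_n\downarrow0$. Such limits exist by the usual compactness argument, cf.\ \cite{FGL21}.

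\begin{theorem}\label{thm-main}
Let $\alpha>0$, $p\ge1$, $\kappa>0$ and $\nu\ge0$.
\begin{itemize}
\item[\rm(i)] Every admissible solution satisfies
\[
\E\Big[\sup_{t\ge0}\|\omega_t-\tilde\omega_t\|_{H^{-\alpha}}^p\Big]^{1/p}\le C_p\,e^{CR^2}\,\|\theta\|_{\ell^\infty}^{\alpha\wedge1}\,\|\omega_0\| .
\]
\item[\rm(ii)] Every weak solution, admissible or not, satisfies for all $T>0$
\[
\E\Big[\sup_{t\le T}\|\omega_t-\tilde\omega_t\|_{H^{-\alpha}}^p\Big]^{1/p}\le C_p\,e^{CR^2}\Big(\|\theta\|_{\ell^\infty}\log\frac{2+(\kappa+\nu)T}{\|\theta\|_{\ell^\infty}}\Big)^{\alpha\wedge1}\|\omega_0\| .
\]
\end{itemize}
\end{theorem}

For instance, the coefficients supported on $n\le|k|\le2n$ in \cite[Example 1.3]{FGL} belong to the regular case. For them $\sup_{t\ge0}\|u_t-\tilde u_t\|$ is of order at most $1/n$, for every weak solution and every $\nu\ge0$.

The next result shows that the exponent in (i) cannot be raised: take $j=n$ if $\alpha\le1$, and $j=1$ if $\alpha\ge1$.

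\begin{theorem}\label{thm-lower}
Let $0\le\nu\le\kappa$ and let $\theta$ be the normalized indicator of $\{0<|k|\le n\}$, so that $\|\theta\|_{\ell^\infty}\sim1/n$. Let $1\le j\le n$ be an integer, and let $\omega_0$ be a multiple of $\cos(2\pi jx_1)$ with $\|\omega_0\|\le c\kappa$. Then, for every $\alpha>0$ and every weak solution,
\[
\E\Big[\sup_{t\le1/\kappa}\|\omega_t-\tilde\omega_t\|_{H^{-\alpha}}^2\Big]^{1/2}\ge c_\alpha\,j^{1-\alpha}\,\|\theta\|_{\ell^\infty}\|\omega_0\| .
\]
\end{theorem}

\begin{remark}
(1) Compared with \eqref{old}, part (i) removes the loss $\eps$, the restriction $\alpha<1$ and all dependence on $T$. The supremum over $t\ge0$ is inside the expectation. At the critical index $\alpha=1$, where 2D white noise has a logarithmically divergent norm, no logarithm is lost.

(2) Large deviations and Gaussian fluctuations for this limit were studied in \cite{GL}. The closest recent work is by Luo and Tang \cite{LT}. For a family of rough power-law noises, they upgrade \eqref{old} to convergence in positive Sobolev norms on bounded time intervals. Their estimates and ours are in different norms, and neither implies the other.

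(3) If $\nu=0$ and $\sum_k|k|^2\theta_k^2=\infty$, we do not know whether every weak solution is admissible. For a non-admissible solution we only prove (ii). We do not claim that the factor $e^{CR^2}$ is optimal. For $\alpha<1$, optimality of the exponent refers to estimates that are uniform on balls of $L^2$.
\end{remark}

\subsection{Exponential mixing for bounded vorticity}\label{sub-mix}

Exponential mixing by transport noise is known for passive scalars, see \cite{GY,CDG,LTZ}. In the nonlinear setting, Luo, Tang and Zhao \cite{LTZ} proved it for a regularized Euler equation with a particular rough noise, by a Girsanov transformation. Exponential decay for the Euler equation with rough power-law noise and small data appears in \cite{LT}; see also \cite{CM,GLP} for active scalars driven by rough noise. The following result needs neither a regularization nor roughness of the noise.

\begin{theorem}\label{thm-mix}
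If $\|\theta\|_{\ell^\infty}\|\omega_0\|_{L^\infty}\le c(\kappa+\nu)$, then every admissible solution satisfies
\[
\E\Big[\sup_{t\ge0}e^{c(\kappa+\nu)t}\|\omega_t\|_{H^{-1}}^2\Big]\le C\|\omega_0\|^2 .
\]
\end{theorem}

For bounded vorticity, the hypothesis holds with any fixed $\kappa$ once $\|\theta\|_{\ell^\infty}$ is small. It also holds with any fixed $\theta$, even one with four modes, once $\kappa$ is large. We do not prove mixing for unbounded vorticity, and Theorem \ref{thm-main} does not rely on it.

\subsection{Our strategy}

Let $\kappa+\nu=1$ and $N\sim\|\theta\|_{\ell^\infty}^{-1}$. As in \cite{FGL}, the error is controlled by a stochastic convolution. The $L^2$-bound on $\omega$ alone leads to Theorem \ref{thm-main}(ii). To go further, we use the fact that the noise carries enstrophy to high frequencies. There are three ingredients.

\begin{itemize}
\item We construct a Lyapunov multiplier of size $(1\wedge N/|l|)^{2s}$ which works for every symmetric $\theta$ and decays at rate at least $csN^2$ above frequency $N$. For isotropic noise, pure powers play this role \cite{CM,GGM,CDG}. On the lattice they can fail, and \cite{LTZ,Row,LT} use discrete Poincar\'e inequalities for the averaged spectrum instead. We add an explicit angular corrector, in the spirit of the moment Lyapunov eigenfunctions of \cite{BS}. This gives pathwise inequalities.

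\item The velocity $u$ is only in $H^1$, so it may resist the noise. A commutator bound of the kind used in \cite{Leg,MS,HS} shows that, for a scalar bounded by $A$, it can hold back an $L^2$-norm of order at most $A/N^2$. The part of the vorticity above height $A$ stays of order $1/A$ in $L^1$ forever. The two errors balance at $A\sim N$.

\item We let $s$ tend to $0$ as time grows. This makes arbitrarily high moments available, and we can sum over all dyadic time windows.
\end{itemize}

Section \ref{sec-prelim} collects the preliminary estimates and Section \ref{sec-lyap} constructs the Lyapunov function. Theorem \ref{thm-main} is proved in Section \ref{sec-main}, and the other two theorems in Section \ref{sec-other}.

\section{Preliminaries}\label{sec-prelim}

Replacing $\omega_t$ by $(\kappa+\nu)^{-1}\omega_{t/(\kappa+\nu)}$, we assume from now on that $\kappa+\nu=1$. Thus $R=\|\omega_0\|$, which we take positive. Set
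\[
U=1+R,\qquad h=\|\theta\|_{\ell^\infty}\le\tfrac12,\qquad\xi=\omega-\tilde\omega,\qquad X_T=\sup_{t\le T}\|\xi_t\|_{H^{-1}}\le2R .
\]
We have $\|\nabla u_t\|\le R$. The enstrophy balance for $\tilde\omega$ gives
\begin{equation}\label{det}
\|\tilde\omega_t\|\le Re^{-4\pi^2t},\qquad\int_0^\infty\big(\|\nabla\tilde\omega_t\|^2+\|\tilde u_t\|_{L^\infty}^2\big)\,\d t\lesssim R^2 .
\end{equation}

Let $N$ be the power of $2$ in $(\frac1{80h},\frac1{40h}]$. Let $P$ be the Fourier projection on $|l|\le N$. For $J=1,2,4,\dots$, let $P_J$ be the projection on $J/2<|l|\le J$. At most $8\rho^2$ points of $\Z^2_0$ lie in the ball of radius $\rho$, and $\theta$ is invariant under quarter turns. Hence
\begin{equation}\label{tail}
\sum_{|k|>10N}\theta_k^2\ge\frac12,\qquad\sum_{|k|>\rho}\theta_k^2(a_k\cdot l)^2=\frac{|l|^2}2\sum_{|k|>\rho}\theta_k^2\quad(\rho\ge0).
\end{equation}
We often use $|a_k\cdot l|=|a_k\cdot(l+k)|\le|l|\wedge|l+k|$. For $l\in\Z^2_0$ define
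\[
\mu(l)=\sum_k\theta_k^2(|k|\wedge|l|)^2,\qquad\Gamma(l)=\sum_{k:\,0<|l+k|\le3N}\theta_k^2\,\frac{(a_k\cdot l)^2}{|l+k|^2}.
\]
Then
\begin{equation}\label{mu}
1\vee\tfrac12(|l|\wedge10N)^2\le\mu(l)\le|l|^2,\qquad\Gamma(l)\lesssim\frac{\mu(l)}{|l|^2},\qquad\Gamma(l)\lesssim\frac{|l|}N .
\end{equation}
The bounds on $\mu$ follow from \eqref{tail}. For the first bound on $\Gamma$, use $\Gamma\le1$ if $|l|\le6N$; if $|l|>6N$, only $|k|\ge|l|/2$ contribute. For the second, note that $\Gamma(l)\le h^2\sum_{0<|j|\le3N}|l|/|j|$.

\subsection{Splitting the vorticity}

With $u=K*\omega$ fixed, consider the linear equation
\begin{equation}\label{lin}
\d f+u\cdot\nabla f\,\d t+\d W\cdot\nabla f=\Delta f\,\d t .
\end{equation}

\begin{lemma}\label{lem-split}
In the regular case, for every $A>0$ there is a mean zero solution $f$ of \eqref{lin}, with deterministic initial datum, such that almost surely, for all $t$,
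\[
\|f_t\|\le R,\qquad\|f_t\|_{L^\infty}\le A,\qquad\|\omega_t-f_t\|_{L^1}\le8R^2/A .
\]
If $\nu>0$, then $f\in L^2_{\rm loc}([0,\infty);H^1)$. Moreover, $\|\omega_t\|_{L^\infty}\le\|\omega_0\|_{L^\infty}$.
\end{lemma}

\begin{proof}
Take a smooth odd function $\beta$ with $0\le\beta'\le1$, $|\beta|\le A/2$, $\beta'$ compactly supported, and $\beta(x)=x$ for $|x|\le A/4$. Then $\|\omega_0-\beta(\omega_0)\|_{L^1}\le4R^2/A$. So $f_0=\beta(\omega_0)-\int\beta(\omega_0)$ satisfies the three bounds at $t=0$.

If $\nu>0$, equation \eqref{lin} is coercive and has a unique variational solution starting from $f_0$. For any variational solution $g$ and any convex $F$ with bounded $F''$, It\^o's formula \cite{Kry} gives
\[
\d\int F(g)=-\nu\int F''(g)|\nabla g|^2\,\d t .
\]
Hence the $L^1$, $L^2$ and $L^\infty$ norms of $f$, $\omega$ and $\omega-f$ do not increase.

Now let $\nu=0$ and $\sum|k|^2\theta_k^2<\infty$. We claim that $F(\omega)$ solves \eqref{lin} whenever $F\in C^2$ has bounded $F'$ and $F''$. Then $\int F(\omega_t)$ is constant in time, and $f=\beta(\omega)-\int\beta(\omega_0)$ has the required properties. The claim is a stochastic version of the renormalization argument of DiPerna and Lions \cite{DL}, which we include for completeness.

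Write $W=\sum_iv_iB^i$ with independent real Brownian motions $B^i$. We have $\sum_i\|\nabla v_i\|_{L^\infty}^2<\infty$ and $\sum_iv_i(x)\otimes v_i(y)=\mathcal C(x-y)$, where $\mathcal C(0)=2I$ and $|\mathcal C(z)-\mathcal C(0)|\lesssim_\theta|z|^2$. Let $\omega^\eps=\rho_\eps*\omega$ be a mollification, and put $r[v]=\rho_\eps*(v\cdot\nabla\omega)-v\cdot\nabla\omega^\eps$. By It\^o's formula, $F(\omega^\eps)$ solves \eqref{lin} with the additional terms
\[
-F'(\omega^\eps)\Big(r[u]\,\d t+\sum_ir[v_i]\,\d B^i\Big)+F''(\omega^\eps)\Big(\nabla\omega^\eps\cdot\sum_iv_i\,r[v_i]+\frac12\sum_ir[v_i]^2\Big)\d t .
\]
By the commutator lemma of \cite{DL}, $r[u]\to0$ in $L^1$ and $r[v_i]\to0$ in $L^2$, with $\|r[u]\|_{L^1}\lesssim R^2$ and $\|r[v_i]\|\lesssim R\|\nabla v_i\|_{L^\infty}$. Furthermore,
\[
\sum_iv_i(x)\,r[v_i](x)=\int\big(\mathcal C(x-y)-\mathcal C(0)\big)\nabla\rho_\eps(x-y)\,\omega(y)\,\d y
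\]
is $O(\eps)$ in $L^2$, while $\eps\|\nabla\omega^\eps\|\to0$ boundedly. By dominated convergence, all the additional terms vanish as $\eps\to0$.
\end{proof}

\subsection{Maximal estimates on stochastic convolution}

\begin{lemma}\label{lem-conv}
Let $M$ be a continuous martingale in a Euclidean space, with scalar quadratic variation $\int_0^tQ_{t'}\,\d t'$. Let $\d Z=-BZ\,\d t+\d M$ with $Z_0=0$, where $B$ is symmetric and $B\ge\lambda>0$. For $r\ge2$, the quantity $\E\sup_{t\le T}|Z_t|^{2r}$ is at most $C_r$ times each of
\[
{\rm(a)}\ \ \E\Big(\int_0^TQ\,\d t\Big)^r,\qquad{\rm(b)}\ \ \lambda^{1-r}\,\E\int_0^TQ^r\,\d t,\qquad{\rm(c)}\ \ \Big(\frac{\bar Q}\lambda\log(2+\lambda T)\Big)^r .
\]
In {\rm(c)}, $\bar Q$ is any deterministic upper bound for $Q$.
\end{lemma}

\begin{proof}
We have $\d|Z|^2\le(Q-2\lambda|Z|^2)\,\d t+\d M'$ with $\d[M']\le4Q|Z|^2\d t$. It\^o's formula for $|Z|^{2r}$ and the Burkholder--Davis--Gundy (BDG) inequality give, after localization,
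\[
\E\sup_{t\le T}|Z_t|^{2r}+\lambda\,\E\int_0^T|Z|^{2r}\d t\le C_r\,\E\int_0^T|Z|^{2r-2}Q\,\d t .
\]
Young's inequality yields (a) and (b). For (c), put $y=\lambda|Z|^2/(2\bar Q)$. The drift of $e^y$ is at most $\lambda e^y(\frac12-y)\le\lambda$. So $e^{y_t}+\lambda(T-t)$ is a nonnegative supermartingale on $[0,T]$, and $\P(\sup_{t\le T}y_t\ge x)\le(1+\lambda T)e^{-x}$.
\end{proof}

For an adapted process $g$ that is bounded in $L^2$, set
\[
Z_t[g]=\int_0^te^{(t-t')\Delta}P(\d W_{t'}\cdot\nabla g_{t'}),\qquad Z^*_T[g]=\sup_{t\le T}\|Z_t[g]\|_{H^{-1}} .
\]
The $l$-th Fourier mode of $\int\d W\cdot\nabla g$ has quadratic variation density
\begin{equation}\label{qv}
16\pi^2\kappa\sum_k\theta_k^2(a_k\cdot l)^2|\hat g_{l-k}|^2 .
\end{equation}
We apply Lemma \ref{lem-conv} in the $H^{-1}$-norm, either to $Z[g]$ or to a block $P_JZ[g]$, for which $\lambda=\pi^2J^2$. By \eqref{qv}, the corresponding densities $Q[g]$ and $Q_J[g]$ satisfy
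\begin{equation}\label{Q}
Q[g]\lesssim\sum_l\Gamma(l)|\hat g_l|^2,\qquad Q_J[g]\lesssim h^2\sum_l(J\wedge|l|)^2|\hat g_l|^2,\qquad Q_J[g]\lesssim J^2\|g\|_{L^1}^2 .
\end{equation}

\subsection{Some analytical lemmas}

The first lemma is a version of the pathwise Gronwall argument of \cite{FGL}, with a constant independent of $T$.

\begin{lemma}\label{lem-stab}
For every weak solution and every $T$, almost surely,
\[
X_T\le Ce^{CR^2}\big(Z^*_T[\omega]+R/N\big).
\]
\end{lemma}

\begin{proof}
Put $\eps=Z_T^*[\omega]+R/N$, $v=u-\tilde u$, $y=K*(P\xi+Z[\omega])$ and $z=v-y$. On $[0,T]$ we have
\[
\|z\|\le\eps,\qquad\|v\|\le R,\qquad\|\nabla v\|\le2R,\qquad\|\nabla z\|\le2R+\|\nabla y\| .
\]
The process $y$ solves a finite-dimensional ODE with $y_0=0$. Since $u\cdot\nabla\omega={\rm curl\,div}(u\otimes u)$ and $\<v\cdot\nabla y,y\>=0$,
\[
\frac12\frac{\d}{\d t}\|y\|^2+\|\nabla y\|^2=\<v\cdot\nabla y,z\>+\<v\cdot\nabla y,\tilde u\>+\<\tilde u\cdot\nabla y,v\>.
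\]
The last two terms are at most $2\|\tilde u\|_{L^\infty}(\|y\|+\eps)\|\nabla y\|$. By Ladyzhenskaya's inequality, the first one is at most
\[
C(R\eps\|v\|)^{1/2}(R+\|\nabla y\|)^{1/2}\|\nabla y\|\le\tfrac14\|\nabla y\|^2+CR^2\eps(\|y\|+\eps)+CR^4\eps^2 .
\]
The Young and Poincar\'e inequalities now give
\[
\frac{\d}{\d t}\|y\|^2+\|y\|^2\le C\|\tilde u\|_{L^\infty}^2(\|y\|^2+\eps^2)+CU^4\eps^2 .
\]
By Gronwall's lemma and \eqref{det}, $\|y_t\|\le Ce^{CR^2}\eps$ on $[0,T]$.
\end{proof}

Next we estimate the flux that $u$ produces through a given frequency. Let $\chi_1$ be a smooth even function on $\R^2$ with values in $[0,1]$, equal to $1$ for $|l|\le0.9$ and to $0$ for $|l|\ge2.3$. It will be specified in Section \ref{sec-lyap}. Put $\chi_L=\chi_1(\cdot/L)$ and
\[
\Pi_L=\<f,u\cdot\nabla\chi_L(D)f\>,\qquad d_L^2=\sum_l\Big(\frac{|l|}L\wedge\frac L{|l|}\Big)^2|\hat f_l|^2,\qquad u^L=\chi_{L/10}(D)u .
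\]

We use the following classical consequence of Carleson's embedding theorem \cite[Ch.~II, \S2 and Ch.~IV, \S4]{Ste}. Let $\Psi$ be a Schwartz function on $\R^2$ with zero integral, let $|\Phi(x)|\le B(1+|x|)^{-3}$, and write $\Phi_L=L^2\Phi(L\,\cdot)$. Then
\begin{equation}\label{carleson}
\int_0^\infty\|(\Phi_L*a)(\Psi_L*b)\|_{L^2}^2\dL\le C_\Psi B^2\|a\|_{L^2}^2\|b\|_{L^\infty}^2 .
\end{equation}
The periodic version follows by applying the Euclidean one to $a\mathbf 1_{[-n,n]^2}$, dividing by $n^2$ and using Fatou's lemma.

\begin{lemma}\label{lem-flux}
Let $u\in H^1$ be divergence free and let $f\in L^\infty$, both with zero mean.
\begin{itemize}
\item[\rm(a)] For $L\ge1$, we have $|\Pi_L|\lesssim\|\nabla u\|\,L^{3/2}d_L^2$.
\item[\rm(b)] For $L>0$, we have $|\Pi_L|\le b_Ld_L$, where
\[
b_L\lesssim\|f\|_{L^\infty}\big(\|\nabla u^L\|+L\|u-u^L\|\big),\qquad\int_0^\infty b_L^2\dL\lesssim\|f\|_{L^\infty}^2\|\nabla u\|^2 .
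\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $g=\chi_L(D)f$, so that $\|\nabla g\|\lesssim Ld_L$.

(a) Since $\<g,u\cdot\nabla g\>=0$, we have $|\Pi_L|\le\|f-g\|_{H^{-1}}\|u\cdot\nabla g\|_{H^1}$. The first factor is $\lesssim d_L/L$. By the Sobolev and Bernstein inequalities, the second is
\[
\lesssim\|\nabla u\|\|\nabla g\|_{L^\infty}+\|u\|_{L^4}\|\nabla^2g\|_{L^4}\lesssim\|\nabla u\|L^{5/2}d_L .
\]

(b) The contribution of $u-u^L$ is $\lesssim\|f\|_{L^\infty}L\|u-u^L\|\,d_L$. By Plancherel's theorem, $\int_0^\infty L^2\|u-u^L\|^2\,\d L/L\lesssim\|\nabla u\|^2$.

The contribution of $u^L$ equals $-\frac12\<[\chi_L(D),u^L\cdot\nabla]f,f\>$. The frequencies of $u^L$ are at most $0.23L$, so this expression only involves frequencies of $f$ in $[L/2,3L]$. We may therefore replace both copies of $f$ by $f^L=\Psi_L*f$, where $\hat\Psi$ is smooth, radial, equal to $1$ on $\frac12\le|l|\le3$ and supported in $\frac14\le|l|\le4$. Note that $\|f^L\|\lesssim d_L$.

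Let $G$ be the Schwartz function with Fourier transform $\chi_1$. Then
\[
[\chi_L(D),u^L\cdot\nabla]f^L(x)=\int_{\R^2}L\,\nabla G(z)\cdot\big(u^L(x-z/L)-u^L(x)\big)f^L(x-z/L)\,\d z .
\]
Hence the contribution of $u^L$ is at most $Cd_L$ times
\[
\int_{\R^2}|z||\nabla G(z)|\int_0^1\big\|\nabla u^L(\cdot-\tau z/L)\,f^L\big\|\,\d\tau\,\d z .
\]
This is $\lesssim\|f\|_{L^\infty}\|\nabla u^L\|$. Moreover, $\nabla u^L(\cdot-\tau z/L)=\Phi_L*\nabla u$ for a function $\Phi$ independent of $L$, with $|\Phi(x)|\lesssim(1+|z|)^3(1+|x|)^{-3}$. The square integral bound follows from \eqref{carleson} and Minkowski's inequality.
\end{proof}

\section{A Lyapunov function for the energy spectrum}\label{sec-lyap}

The noise acts on quadratic functionals through the operator
\[
\L m(l)=\sum_k\theta_k^2(a_k\cdot l)^2\big(m(l+k)-m(l)\big).
\]
Terms with $l+k=0$ have $a_k\cdot l=0$ and are omitted. Write $\varphi$ for the polar angle of $l$, and put
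\[
|l|_*=|l|\exp(-\eps_0\cos8\varphi).
\]

\begin{lemma}\label{lem-power}
There are absolute constants $\eps_0\in(0,\frac1{10}]$ and $s_0\in(0,\frac14]$ such that
\[
\L\big(|\cdot|_*^{-2s}\big)(l)\le-cs\,\mu(l)\,|l|_*^{-2s}\qquad\text{for all }l\in\Z^2_0,\ 0<s\le s_0 .
\]
\end{lemma}

\begin{proof}
The coefficients $\theta$ are invariant under the eight symmetries of the square. So it suffices to treat the sum over the eight images $k'$ of one vector $k$. By homogeneity we take $|l|=1$ and $|k|=\varrho$, with $k,l\in\R^2$. Put $x_{k'}=\log|l+k'|_*-\log|l|_*$. We first show that
\begin{equation}\label{S}
S:=\sum_{k'}(a_{k'}\cdot l)^2x_{k'}\ge c\,(\varrho\wedge1)^2 .
\end{equation}
The images form two groups of four, each invariant under quarter turns. If $\varphi_k$ is the polar angle of $k$, the two groups contain vectors making the angles $\vartheta_\pm=\pm\varphi_k-\varphi$ with $l$. Set $b_\pm=\cos2\vartheta_\pm$. Then
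\begin{equation}\label{Sigma}
\Sigma:=b_+^2+b_-^2=1+\cos4\varphi_k\cos4\varphi\ge\tfrac14(1-\cos8\varphi).
\end{equation}

\emph{The logarithm.} Let $\tau=2\varrho^2/(1+\varrho^4)\le1$. The contribution of $\log|\cdot|$ from one group is
\begin{align*}
&\sin^2\vartheta\,\log|1-\varrho^2e^{2i\vartheta}|+\cos^2\vartheta\,\log|1+\varrho^2e^{2i\vartheta}|\\
&\qquad=\frac12\log(1+\varrho^4)+\frac12\Big[\frac{1-b}2\log(1-\tau b)+\frac{1+b}2\log(1+\tau b)\Big].
\end{align*}
The bracket is concave in $\tau\in[0,1]$ and vanishes at $\tau=0$. At $\tau=1$ it equals $\sum_{n\ge1}b^{2n}/(2n(2n-1))\ge b^2/2$. So the two groups together contribute at least $\log(1+\varrho^4)+\tau\Sigma/4$.

\emph{The corrector.} Let $\eta(\varphi)=-\cos8\varphi$. In the polar frame at $l$, the Hessian of the function $l\mapsto\eta(\varphi)$ is $\left(\begin{smallmatrix}0&-\eta'\\-\eta'&\eta''\end{smallmatrix}\right)$. For $\varrho\le\frac12$, Taylor's formula shows that one group contributes $\eps_0$ times
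\[
\varrho^2\big[\eta'\,b\sin2\vartheta+\tfrac12\eta''(1+b^2)\big]+O(\varrho^4).
\]
We have $|\eta'|\le8$, and $\eta''=64\cos8\varphi\ge64-256\Sigma$ by \eqref{Sigma}. Since $\Sigma\le2$ and $\tau\ge\varrho^2$, we obtain
\[
S\ge\varrho^2\big[\Sigma/4+\eps_0(64-C\sqrt\Sigma-C\varrho^2)\big]\ge\eps_0\varrho^2\big(64-C^2\eps_0-C\varrho^2\big).
\]
Thus $S\ge32\eps_0\varrho^2$ for $\varrho\le\varrho_0$ and all small $\eps_0$, where $\varrho_0$ does not depend on $\eps_0$. For $\varrho\ge\varrho_0$, we use $\sum_{k'}(a_{k'}\cdot l)^2=4$ to get $S\ge\log(1+\varrho_0^4)-8\eps_0$. Fixing $\eps_0$ small proves \eqref{S}.

\emph{Exponentiation.} It remains to show that $\sum_{k'}(a_{k'}\cdot l)^2(e^{-2sx_{k'}}-1)\le-cs(\varrho\wedge1)^2$. If $\varrho\ge10$, then $x_{k'}\ge1$ and the sum is at most $-4s$. If $\varrho\le10$, we use
\[
e^{-2sx}-1\le-2sx+2s^2x^2e^{2s|x|},\qquad(a_{k'}\cdot l)^2x_{k'}^2e^{|x_{k'}|/2}\lesssim(\varrho\wedge1)^2 .
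\]
The second bound follows from $|x_{k'}|\lesssim\varrho$ when $\varrho\le\frac12$, and from $|a_{k'}\cdot l|\le1\wedge|l+k'|$ otherwise. The sum is then at most $-2sS+Cs^2(\varrho\wedge1)^2$, which suffices for small $s$.
\end{proof}

Fix a smooth nonincreasing function $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and take $\chi_1(l)=\chi(|l|_*)$. For $0<s\le s_0$ define
\[
w_s(L)=2s(L/N)^{-2s},\qquad m_s=\int_N^\infty\chi_L\,w_s(L)\dL .
\]
By Fubini's theorem,
\begin{equation}\label{mix}
m_s=\int_1^2n_\tau\,|\chi'(\tau)|\,\d\tau,\qquad n_\tau(l)=1\wedge\big(|l|_*/(\tau N)\big)^{-2s}.
\end{equation}
In particular $m_s\le1$, $m_s\sim(1\wedge N/|l|)^{2s}$ and $|l||\nabla m_s|\lesssim s\,m_s$, uniformly in $s$.

In the regular case, let $f$ be the process of Lemma \ref{lem-split}, or $f=\omega$ if $\omega_0$ is bounded. Set
\[
Y=\sum_lm_s(l)|\hat f_l|^2\le R^2,\qquad\D=\sum_l\mu(l)m_s(l)|\hat f_l|^2 .
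\]
Integrating mode by mode and using \eqref{mu}, we get
\begin{equation}\label{wd}
\int_N^\infty w_s\,d_L^2\dL\lesssim s\sum_l\Big(1\wedge\frac{|l|}N\Big)^2m_s(l)|\hat f_l|^2\lesssim sN^{-2}\D .
\end{equation}

\begin{proposition}\label{prop-Y}
There is a continuous local martingale $M$ such that
\[
\d Y\le\Big(-cs\D+2\int_N^\infty w_s|\Pi_L|\dL\Big)\d t+\d M,\qquad\d[M]\le Cs^2Y\D\,\d t .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: It\^o's formula.} For an even, finitely supported $m$, \eqref{qv} and \eqref{tail} give
\begin{equation}\label{ito}
\d\<f,m(D)f\>=\Big\{\sum_l\big(16\pi^2\kappa\,\L m-8\pi^2\nu|l|^2m\big)|\hat f_l|^2+2\<f,u\cdot\nabla m(D)f\>\Big\}\d t+\d M^m .
\end{equation}
Here $\d[M^m]=16\pi^2\kappa\sum_k\theta_k^2|I_k|^2\,\d t$, with
\begin{equation}\label{Ik}
I_k=2\sum_l(a_k\cdot l)\,m(l+k)\hat f_l\overline{\hat f_{l+k}}=\sum_l(a_k\cdot l)\big(m(l+k)-m(l)\big)\hat f_l\overline{\hat f_{l+k}} .
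\end{equation}
The second equality comes from the substitution $l\mapsto-l-k$.

To reach $m=m_s$, truncate its defining integral at $L_1$. The remainder $m'$ satisfies $|m'|+|l||\nabla m'|+|l|^2|\nabla^2m'|\lesssim\eps:=(L_1/N)^{-2s}$. Pairing $k$ with $-k$ gives $|\L m'|\lesssim\eps\mu$, and \eqref{Ik} gives $\sum_k\theta_k^2|I_k|^2\lesssim\eps^2R^2\sum_l\mu|\hat f_l|^2$ for $m'$. In the regular case, $\sum_l(\mu+\nu|l|^2)|\hat f_l|^2$ is locally integrable in time. Also $\Pi_L$ is bounded uniformly in $L$, by Lemma \ref{lem-flux}(b). So we can let $L_1\to\infty$. Formula \eqref{ito} thus holds for $m_s$, with transport term $2\int_N^\infty w_s\Pi_L\,\d L/L$.

\emph{Step 2: the drift.} We claim that $\L n_\tau\le-cs\mu n_\tau$ for $1\le\tau\le2$. Where $|l|_*\ge\tau N$, this follows from Lemma \ref{lem-power}, because $n_\tau$ lies below the pure power and equals it at $l$. Where $|l|_*<\tau N$, all terms of $\L n_\tau(l)$ are nonpositive. For $|k|>10N$ we then have $|l+k|_*\ge3\tau N$, so $n_\tau(l+k)\le1-s$. By \eqref{tail}, $\L n_\tau(l)\le-s|l|^2/4$, and the claim follows.

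By \eqref{mix}, $\L m_s\le-cs\mu m_s$. Since $\mu\le|l|^2$ and $\kappa+\nu=1$, the sum over $l$ in \eqref{ito} is at most $-cs\D$.

\emph{Step 3: the martingale.} Let $l'=l\pm k$ with $0<|l|\le|l'|$. We claim that
\begin{equation}\label{carre}
|a_k\cdot l|\,|m_s(l')-m_s(l)|\lesssim s\,(|k|\wedge|l'|)\sqrt{m_s(l)m_s(l')} .
\end{equation}
If $|k|\le|l|/2$, this is the mean value theorem. Otherwise $|k|\ge|l'|/3$. With $\varrho=|l'|/|l|$, we then have $|m_s(l')-m_s(l)|\lesssim s(1+\log\varrho)m_s(l)$ and $m_s(l)\lesssim\varrho^{2s}m_s(l')$. Since $|a_k\cdot l|\le|l'|/\varrho$, \eqref{carre} follows.

Insert \eqref{carre} in the last expression of \eqref{Ik}. The Cauchy--Schwarz inequality gives
\[
|I_k|^2\lesssim s^2\,Y\sum_l(|k|\wedge|l|)^2m_s(l)|\hat f_l|^2 .
\]
Multiplying by $\theta_k^2$ and summing over $k$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

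It suffices to treat $\alpha=1$. Larger $\alpha$ give weaker norms, and for $\alpha<1$ we have $\|\xi\|_{H^{-\alpha}}\le\|\xi\|_{H^{-1}}^\alpha(2R)^{1-\alpha}$. We may also take $p=2r$ with $r\ge2$. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$. Finally, we assume
\begin{equation}\label{large}
N\ge N_0U^{\mathsf a},
\end{equation}
where $\mathsf a$ is a large absolute constant and $N_0$ is large depending on $r$. If \eqref{large} fails, the theorem follows from $X_\infty\le2R$.

\subsection{General weak solutions}

By \eqref{Q}, $Q_J[\omega]\lesssim h^2J^2R^2$. Summing Lemma \ref{lem-conv}(c) over the dyadic blocks $J\le N$ gives
\[
\|Z_T^*[\omega]^2\|_r\lesssim_rh^2R^2\log(2N)\log(2+N^2T).
\]
Together with Lemma \ref{lem-stab}, this proves (ii).

For (i), it is enough to consider the regular case. Indeed, the bound is uniform in $\nu$, and $\tilde\omega$ depends continuously on $\nu$ in $C([0,T];H^{-1})$. So the bound passes to vanishing viscosity limits on each $[0,T]$, and then we let $T\to\infty$. We split the time axis at
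\[
T_*=N^\gamma,\qquad\gamma=s_0/8 .
\]

\subsection{The estimate up to time $T_*$}

\begin{proposition}\label{prop-short}
In the regular case, under \eqref{large}, $\|X_{T_*}\|_{2r}\le C_re^{CR^2}R/N$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem-split} with $A=RN^{1+\gamma}$, and put $g=\omega-f$. Then $\|g\|_{L^1}\le8RN^{-1-\gamma}$. Take $s=s_0$, and abbreviate $X=X_{T_*}$ and $Z^*=Z^*_{T_*}$.

\emph{Step 1: the dissipation is integrable.} By Lemma \ref{lem-flux}(a) and \eqref{wd},
\[
\int_N^{N^{5/4}}w_s|\Pi_L|\dL\lesssim UN^{15/8}N^{-2}\D .
\]
By \eqref{large}, this is a small multiple of $\D$. For $L\ge N^{5/4}$ we have $w_s(L)\le N^{-4\gamma}$. So Lemma \ref{lem-flux}(b), \eqref{wd} and the Cauchy--Schwarz inequality give
\[
\int_{N^{5/4}}^\infty w_s|\Pi_L|\dL\lesssim N^{-2\gamma}\,UA\,N^{-1}\D^{1/2}=URN^{-\gamma}\D^{1/2}.
\]
Proposition \ref{prop-Y} now yields $\d Y\le(-c\D+CU^2R^2N^{-2\gamma})\,\d t+\d M$, with $\d[M]\le CR^2\D\,\d t$. We have $U^2N^{-2\gamma}T_*\le1$ by \eqref{large}. The BDG and Young inequalities therefore imply
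\begin{equation}\label{intD}
\Big\|\int_0^{T_*}\D\,\d t\Big\|_r\lesssim_rR^2 .
\end{equation}

\emph{Step 2: tall values and high frequencies.} Write
\[
\omega=g+(1-P)f+P\tilde\omega+P\zeta,\qquad\zeta=f-\tilde\omega=\xi-g .
\]
By the last bound in \eqref{Q} and Lemma \ref{lem-conv}(c), applied to each block,
\[
\|Z^*[g]^2\|_r\lesssim_rR^2N^{-2-2\gamma}\log^2N\lesssim R^2N^{-2}.
\]
For $|l|>N$, \eqref{mu} gives $\Gamma(l)\lesssim N^{-2}\mu(l)m_s(l)$. Hence $Q[(1-P)f]\lesssim N^{-2}\D$. By Lemma \ref{lem-conv}(a) and \eqref{intD},
\[
\|Z^*[(1-P)f]^2\|_r\lesssim_rR^2N^{-2}.
\]

\emph{Step 3: low frequencies.} Let $\psi$ be $\tilde\omega$ or $\zeta$. By \eqref{Q},
\[
Q_{J'}[P\psi]\lesssim h^2\sum_{J\le N}(J\wedge J')^2\|P_J\psi\|^2 .
\]
Apply Lemma \ref{lem-conv}(b) to each block $J'$, and use $\sum_{J'}(J')^{-2+2/r}(J\wedge J')^2\lesssim_rJ^{2/r}$. We obtain
\begin{equation}\label{low}
\|Z^*[P\psi]^2\|_r\lesssim_rh^2\sum_{J\le N}\Big(J^2\,\E\int_0^{T_*}\|P_J\psi\|^{2r}\d t\Big)^{1/r}.
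\end{equation}

For $\psi=\tilde\omega$, the energy inequality for the block $P_J\tilde\omega$ bounds the $J$-th term by
\[
\sup_t\|P_J\tilde\omega\|^2+J^2\int_0^\infty\|P_J\tilde\omega\|^2\d t\lesssim\|P_J\omega_0\|^2+\int_0^\infty\|P_J(\tilde u\tilde\omega)\|^2\d t .
\]
By \eqref{det}, the sum over $J$ is $\lesssim R^2+R^4$.

For $\psi=\zeta$ and $J\le N$ we have three bounds on $[0,T_*]$:
\[
\|P_J\zeta\|\le2R,\qquad\|P_J\zeta\|\lesssim J\Big(X+\frac RN\Big),\qquad J^2\int_0^{T_*}\|P_J\zeta\|^2\d t\lesssim R^2+\int_0^{T_*}\D\,\d t .
\]
The second uses $\zeta=\xi-g$, and the third uses $\zeta=f-\tilde\omega$. Apply the first bound to $2r-3$ of the factors in \eqref{low}, the second to one factor, and the third to the remaining two. By \eqref{intD},
\[
J^2\,\E\int_0^{T_*}\|P_J\zeta\|^{2r}\d t\lesssim_rR^{2r-1}J\big(\|X\|_2+R/N\big).
\]
So the sum in \eqref{low} is $\lesssim_rR^2(1+x)^{1/r}$, where $x=N\|X\|_{2r}/R<\infty$.

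Combining these estimates with Lemma \ref{lem-stab}, we get $x^2\le C_re^{CR^2}(1+x)^{1/r}$. Hence $x\le C_re^{CR^2}$.
\end{proof}

\subsection{The estimate after time $T_*$}

\begin{proposition}\label{prop-long}
In the regular case, under \eqref{large}, let $A\ge RN$ and let $f$ be given by Lemma \ref{lem-split}. Then
\[
\Big\|\sup_{t\ge T_*}\|Pf_t\|\Big\|_{2r}\lesssim_rU^3AN^{-2}.
\]
\end{proposition}

\begin{proof}
Let $\delta\in(0,1]$ and $s=\delta N^{-2}$. Since $w_s\le2s$, Lemma \ref{lem-flux}(b) and \eqref{wd} give
\[
\int_N^\infty w_s|\Pi_L|\dL\lesssim s\,UAN^{-1}\D^{1/2}.
\]
By Proposition \ref{prop-Y} and Young's inequality,
\begin{equation}\label{Ylong}
\d Y\le\delta\big(-cN^{-2}\D+CU^2A^2N^{-4}\big)\d t+\d M,\qquad\d[M]\le C\delta^2N^{-2}Y\D\,\d t .
\end{equation}
The term $N^{-2}\D$ controls $Y$ only at frequencies $\gtrsim N$. We add a second functional for the others.

\emph{Step 1: a correction at low frequencies.} Let $L_0=C_0U^2$ and $c_1\le\frac12$, where the absolute constants $C_0$ and $c_1$ are chosen below. Define
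\[
m_\flat=\int_{L_0}^N\chi_L\,L^{-2}\dL,\qquad Y_\flat=\<f,m_\flat(D)f\>,\qquad\mathcal E=\sum_{|l|\le c_1N}\Big(1\wedge\frac{|l|}{L_0}\Big)^2|\hat f_l|^2 .
\]
We have $m_\flat(l)\lesssim|l|^{-2}\mathbf 1_{\{|l|\le3N\}}$, so $Y_\flat\lesssim Y$. Also $m_\flat(l)\gtrsim(L_0\vee|l|)^{-2}$ for $|l|\le N/2$. By \eqref{ito}, the drift of $Y_\flat$ is at most
\[
-c\,\mathcal E+C\sum_l\Gamma(l)|\hat f_l|^2+2\int_{L_0}^NL^{-2}|\Pi_L|\dL,
\]
with $c,C$ independent of $C_0$ and $c_1$. Use the last bound in \eqref{mu} for $|l|\le c_1N$, and the preceding one for $|l|>c_1N$. This gives
\begin{equation}\label{gain}
\sum_l\Gamma(l)|\hat f_l|^2\le C\big(c_1+L_0^2/N\big)\mathcal E+C_{c_1}N^{-2}\D .
\end{equation}
By Lemma \ref{lem-flux}(a),
\[
\int_{L_0}^NL^{-2}|\Pi_L|\dL\le\frac{CU}{L_0^{1/2}}\sum_l\Big(\frac{|l|}{L_0}\wedge1\wedge\frac N{|l|}\Big)^2|\hat f_l|^2\le CC_0^{-1/2}\big(\mathcal E+C_{c_1}N^{-2}\D\big).
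\]
Fix $c_1$ small and $C_0$ large. Since $L_0^2/N$ is small by \eqref{large}, we arrive at
\[
\d Y_\flat\le(-c\,\mathcal E+CN^{-2}\D)\,\d t+\d M_\flat .
\]
Put $\mathcal G=\mathcal E+N^{-2}\D$. The Cauchy--Schwarz inequality in the first expression of \eqref{Ik}, followed by \eqref{gain}, gives
\[
\d[M_\flat]\le CY_\flat\sum_l\Gamma(l)|\hat f_l|^2\,\d t\le CY\mathcal G\,\d t .
\]
Now set $H=Y+c_2\delta Y_\flat$ with $c_2$ small. By \eqref{Ylong},
\begin{equation}\label{H}
\d H\le\delta\big(-c\,\mathcal G+CU^2A^2N^{-4}\big)\d t+\d M',\qquad\d[M']\le C\delta^2H\mathcal G\,\d t .
\end{equation}
Moreover $\|Pf\|^2\lesssim H\sim Y\lesssim U^4\mathcal G$, and $H_0\lesssim R^2$.

\emph{Step 2: high moments.} Let $q=c_3/\delta$ with $c_3$ small, and suppose $q\ge2$. In It\^o's formula for $H^q$, the second order term is at most $Cq^2\delta^2H^{q-1}\mathcal G$. It is absorbed by half of the negative term coming from \eqref{H}. So the drift of $H^q$ is at most
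\[
qH^{q-1}(-2\lambda H+\lambda y),\qquad\text{where }\lambda=c\,\delta U^{-4}\le1,\quad y=CU^6A^2N^{-4}.
\]
Let $V_t=H_t/(H_0e^{-\lambda t}+y)$. Then $V_0\le1$, and the drift of $V^q$ is at most $\lambda qV^{q-1}(1-V)\le\lambda$. Thus $V_t^q+\lambda(T-t)$ is a nonnegative supermartingale on $[0,T]$, and
\begin{equation}\label{V}
\P\Big(\sup_{t\le T}V_t\ge x\Big)\le(1+T)\,x^{-q}.
\end{equation}

\emph{Step 3: summing over time windows.} The process $f$ does not depend on $\delta$. For $T_i=2^iT_*$, $i\ge0$, apply \eqref{V} with $T=2T_i$ and $\delta=T_i^{-1/2}$. By \eqref{large},
\[
q_i=c_3T_i^{1/2}\ge4r,\qquad\lambda T_i=cU^{-4}T_i^{1/2}\ge2\log N .
\]
Since $A\ge RN$, for $t\ge T_i$ we get $H_0e^{-\lambda t}\lesssim R^2N^{-2}\lesssim y$. Therefore, for $x\ge e$,
\[
\P\Big(\sup_{t\ge T_*}\|Pf_t\|^2\ge Cxy\Big)\le\sum_{i\ge0}3T_i\,x^{-q_i}\le x^{-2r}\sum_{i\ge0}3T_i\,e^{-q_i/2}\lesssim x^{-2r}.
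\]
Integrating this tail bound proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(i)]
We use a different truncation height for each dyadic block $J\le N$, namely $A=RNJ^{1/2}$. For the corresponding $f$,
\[
\|P_J\omega_t\|\le\|Pf_t\|+CJ\|\omega_t-f_t\|_{L^1}\le\|Pf_t\|+CJ^{1/2}R/N .
\]
Proposition \ref{prop-long} gives
\[
\Big\|\sup_{t\ge T_*}\|P_J\omega_t\|_{H^{-1}}\Big\|_{2r}\lesssim_rJ^{-1/2}\,U^3R/N,
\]
which is summable over $J$. In addition $\|(1-P)\omega_t\|_{H^{-1}}\le R/N$, and $\|\tilde\omega_t\|\le R/N$ for $t\ge T_*$ by \eqref{det}. Hence
\[
\Big\|\sup_{t\ge T_*}\|\xi_t\|_{H^{-1}}\Big\|_{2r}\lesssim_rU^3R/N .
\]
Since $1/N\sim h$, this bound and Proposition \ref{prop-short} complete the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm-lower} and \ref{thm-mix}}\label{sec-other}

\begin{proof}[Proof of Theorem \ref{thm-lower}]
After normalization, $\kappa\ge\frac12$, $R\le c$ and $\tilde\omega_t=e^{-4\pi^2j^2t}\omega_0$. Note that $jh\lesssim1$. Let $T=j^{-2}$, let $P'$ be the projection on $|l|\le2j$, and put $S=\sup_{t\le T}\|P'\xi_t\|$. By the equation for $\xi$,
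\[
M:=\int_0^TP'(\d W\cdot\nabla\omega)=-P'\xi_T+\int_0^TP'\big[\Delta\xi-{\rm curl\,div}(u\otimes u-\tilde u\otimes\tilde u)\big]\,\d t .
\]
Since $\|\tilde u\|\le R/j$, we have $\|u\otimes u-\tilde u\otimes\tilde u\|_{L^1}\lesssim X_T(X_T+R/j)$. Bernstein's inequality then gives $\|M\|\lesssim S+jX_T^2+RX_T$. By Theorem \ref{thm-main}(i) with $p=4$,
\[
\E\|M\|^2\lesssim\E S^2+h^2R^4 .
\]

For a lower bound, let $l_0=(j,0)$. On $[0,T]$ we have $|\hat\omega_{l_0}|^2\ge cR^2-S^2$. In \eqref{qv}, keep only the terms with $l-k=l_0$ and $|k|\le j$. Since $\sum_{0<|k|\le j}(a_k\cdot l_0)^2\sim j^4$,
\[
\E\|M\|^2\ge ch^2j^4\,\E\int_0^T|\hat\omega_{l_0}|^2\,\d t\ge ch^2j^2\big(cR^2-\E S^2\big).
\]
For $R$ small, the two estimates imply $\E S^2\gtrsim j^2h^2R^2$. We conclude with $\sup_{t\le T}\|\xi_t\|_{H^{-\alpha}}\ge(2j)^{-\alpha}S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-mix}]
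As before, it suffices to treat the regular case. Assumption \eqref{large} is not needed here; we only use $N>1/40$. Apply Proposition \ref{prop-Y} with $f=\omega$ and $s=s_0$, and put $A=\|\omega_0\|_{L^\infty}$. Since $u=K*\omega$, the pointwise bound in Lemma \ref{lem-flux}(b) gives
\[
b_L^2\lesssim A^2\sum_l\Big(1\wedge\frac L{|l|}\Big)^2|\hat\omega_l|^2,\qquad\text{hence}\qquad\int_N^\infty w_s\,b_L^2\dL\lesssim A^2Y .
\]
Since $\mu\ge1$, we have $Y\le\D$. By \eqref{wd},
\[
\int_N^\infty w_s|\Pi_L|\dL\lesssim AN^{-1}(Y\D)^{1/2}\lesssim Ah\,\D .
\]
If $Ah$ is small enough, it follows that
\[
\d(e^{ct}Y)\le-c\,e^{ct}\D\,\d t+e^{ct}\d M,\qquad\d[M]\le CY\D\,\d t .
\]
In particular $\E\int_0^\infty e^{ct}\D\,\d t\lesssim R^2$. By the BDG and Young inequalities, for every $T$,
\[
\E\sup_{t\le T}e^{ct}Y_t\le R^2+\frac12\,\E\sup_{t\le T}e^{ct}Y_t+C\,\E\int_0^\infty e^{ct}\D\,\d t .
\]
The left-hand side is finite because $Y\le R^2$, so it is $\lesssim R^2$. We let $T\to\infty$ and use $Y\gtrsim\|\omega\|_{H^{-1}}^2$.
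\end{proof}

\end{document}
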